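# A short proof of the Pisot conjecture for β-substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge proved that, for every Pisot number β, the tiling flow of the β-substitution has pure discrete spectrum. We give a short elementary proof. Its main step is a pigeonhole continuation argument, which replaces the quotient substitution and the structure theory used in the original proof. We also deduce directly that every Pisot number is weakly finitary.

## 1. Introduction

Let β be a Pisot number, and let $(\Omega,\mathbb R)$ be the tiling flow of the β-substitution, defined in §2.

**Theorem (Barge [4]).** *The flow $(\Omega,\mathbb R)$ has pure discrete spectrum: its continuous eigenfunctions span $L^2(\Omega,\mu)$, where μ is the unique invariant probability measure.*

**Previous results.** Solomyak [10] proved this under the finiteness property (F). Hollander [9] introduced the weaker property (W), which Akiyama [1] related to the tiling property. Akiyama, Rao and Steiner [2] verified (W) for cubic units and under a dominance condition. Barge proved the theorem for simple Parry numbers in [3] and in general in [4]. To my knowledge, his is the only previous proof of the full statement.

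That proof uses the maximal equicontinuous factor and its description by strong regional proximality [6, 7], together with a spectral criterion derived from [8]. Assuming the theorem false, it realizes a quotient of Ω as the tiling space of a new substitution. It then analyses asymptotic tilings to determine the initial and final letters of that substitution, and applies the main theorem of [3] to it.

**What is new.** The proof below covers all Pisot numbers. It uses no equicontinuous factor, proximality theory, quotient space or recognizability, and no result of [3], [4] or [8].

- The main new step is Proposition 3. It propagates coincidence along a half-line by repairing a finite chain of numbers each time the chain breaks. For simple Parry numbers it applies immediately.
- For the other Pisot numbers, its hypothesis is checked in §5. That section follows ideas of [4, §4], but proves everything it needs. In particular, Barge's key non-asymptoticity statement (Lemma 4) gets a shorter proof, with no computation of itineraries.

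The maximal family in Lemma 1 is an elementary form of the coincidence rank [7], and its exchange property is the idea of Barge and Diamond [5]. The links of §4 are a one-sided version of a relation in [3]. The final spectral step is Solomyak's overlap argument [11], included for completeness.

**What is quoted.** We use two general facts, neither of which involves the Pisot property.

- **(F1)** For a primitive tile substitution of finite local complexity, every allowed patch occurs with bounded gaps in every tiling, the flow is uniquely ergodic, and every measurable eigenfunction has a continuous version [12, §3].
- **(F2)** In a strongly continuous unitary representation of $\mathbb R$, a vector with totally bounded orbit lies in the closed span of the eigenvectors.

For integer β the flow is a translation flow on a circle (on a solenoid, in the convention of [4]). So we assume $\beta\notin\mathbb Z$.

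## 2. Tilings as paths

### The orbit of 1

Let $T(a)=\beta a-\lfloor\beta a\rfloor$ on $[0,1)$, and let $T_-(a)=\beta a-\lceil\beta a\rceil+1$ on $(0,1]$ be its left limit. Put
$$z_k=T_-^k(1),\qquad E=\{z_k:k\ge0\}\subset\mathbb Z[\beta]\cap(0,1].$$

For $\delta\in\mathbb Z[\beta]$, let $\|\delta\|$ be the largest modulus of its images under the non-identity embeddings of $\mathbb Q(\beta)$ in $\mathbb C$. Then $\rho=\|\beta\|<1$. The sets
$$D_C=\{\delta\in\mathbb Z[\beta]:|\delta|\le1,\ \|\delta\|\le C\}$$
are finite, since they consist of algebraic integers of bounded degree with bounded conjugates. We have $Ta-Tb=\beta(a-b)-k$ for an integer $k$ with $|k|<\beta$. Hence
$$\|T^na-T^nb\|\le\rho^n\|a-b\|+\frac{\beta}{1-\rho}\qquad\text{if }a-b\in\mathbb Z[\beta].\tag{1}$$

The same reasoning bounds $\|z_k\|$, so $E$ is finite. Write its distinct elements as $z_0,\dots,z_{m+p-1}$, where $z_{m+p}=z_m$, $m\ge 0$ and $p\ge1$. Call $z_m,\dots,z_{m+p-1}$ *periodic*. The simple Parry case is $m=0$.

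### Paths

A *path* is a tiling of $\mathbb R$ by intervals $[s,s')$ with lengths in $E$, recorded as the function
$$x(t)=t-(\text{left endpoint of the tile containing }t)\in[0,1).$$
A path has slope 1 between its zeros. At a zero $t$, the left limit $x(t^-)\in E$ is the length of the tile ending there. Thus $x(t)-t$ is constant modulo $\mathbb Z[\beta]$, and the difference of two paths is a right-continuous step function.

Define $(\Psi x)(t)=T(x(t/\beta))$. Naming tiles by their lengths, Ψ inflates by β and subdivides according to the *β-substitution*
$$\sigma(z_k)=\underbrace{z_0\cdots z_0}_{\lceil\beta z_k\rceil-1}\,z_{k+1}.$$
We have $(\Psi x)((\beta t)^-)=T_-(x(t^-))$. A zero $t$ of $x$ gives a zero $\beta t$ of $\Psi x$, and
$$\text{every other zero of }\Psi x\text{ is the right endpoint of a tile }z_0.\tag{2}$$

The substitution is primitive. Indeed, $\sigma^k(z_0)$ begins with $z_0$ and ends with $z_k$, and $\sigma^n(z_k)$ begins with $z_0$ as soon as it has two letters. Its one-sided fixed point is
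$$w(t)=T^n(t/\beta^n)\qquad(0\le t<\beta^n).$$
The tiling space Ω consists of the paths all of whose bounded pieces are translates of pieces of $w$. The flow is $x\mapsto x(\cdot+s)$. In [4] the tiles are cut further at the times when $x(t)\in E$; this gives a conjugate flow. Paths need not belong to Ω unless we say so.

### Merging

Write $a\sim b$ if $T^na=T^nb$ for some $n$. This is an equivalence relation on $[0,1)$. For paths, or pieces of paths, on an open interval $I$, write
$$x\equiv y\ \text{ on }I\qquad\text{if }x(t)\sim y(t)\text{ for a dense set of }t\in I.$$
If $x(t)\sim y(t)$, then the same holds throughout some $[t,t+\varepsilon)$. So the dense set contains a dense open set, and $\equiv$ is an equivalence relation. Also, $x\equiv y$ on $I$ if and only if $\Psi x\equiv\Psi y$ on $\beta I$.

Write $a^+\equiv b^+$ if the functions $a+t$ and $b+t$ are equivalent on some $(0,\varepsilon)$. Write $a^-\equiv b^-$ if they are equivalent on some $(-\varepsilon,0)$. The first relation is preserved by $T$, and the second by $T_-$.

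### Self-similar paths

For periodic $e\in E$ and $t<0$, put
$$B_e(t)=\lim_{n\to\infty}T^{np}(e+\beta^{-np}t).$$
Since $T^p(e+h)=e+\beta^ph$ for small $h<0$, the sequence is eventually constant on each bounded set. Let $A_e$ be the path equal to $B_e$ on $(-\infty,0)$ and to $w$ on $[0,\infty)$. Then $A_e(0^-)=e$ and $\Psi A_e=A_{T_-e}$.

If $m\ge1$, no $\beta z_k$ is an integer. So $T$ is continuous and equal to $T_-$ at each point of the invariant set $E\setminus\{1\}$. In this case the same formula defines a path $B_e$ on all of $\mathbb R$, with $B_e(0)=e$ and $\Psi B_e=B_{Te}$.

All these paths are fixed by $\Psi^p$. Applying powers of $\Psi^p$ gives the following.

**(S)** *If two paths fixed by $\Psi^p$ are equivalent on $(-\varepsilon,0)$, they are equivalent on $(-\infty,0)$. If they are equivalent on $(0,\varepsilon)$, they are equivalent on $(0,\infty)$ and equal at some positive time.*

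## 3. A maximal family

**Lemma 1.** *There are $r\ge1$, paths $x_1,\dots,x_r\in\Omega$ and a positive $\tau\in\mathbb Z[\beta]$ such that the following hold, where $y_i=x_i(\cdot+\tau)$.*

(a) *$x_i(t)\not\sim x_j(t)$ and $y_i(t)\not\sim y_j(t)$ for all $t$ and all $i\ne j$.*

(b) *$x_i(0)=y_i(0)$ for all $i$.*

(c) *(Exchange.) Let π be a permutation and $I$ an open interval. If $x_i\equiv y_{\pi(i)}$ on $I$ for all $i\neq k$, then also $x_k\equiv y_{\pi(k)}$ on $I$.*

*Proof.* Call $a_1,\dots,a_r\in[0,1)$ *separated* if they are congruent modulo $\mathbb Z[\beta]$ and, for some small $\varepsilon>0$,
$$a_i+t\not\sim a_j+t\qquad(i\ne j,\ 0\le t<\varepsilon).$$
Let $D=D_C$ with $C=1+\beta/(1-\rho)$. By (1), for large $n$ the numbers $T^na_i-T^na_1$ are distinct elements of $D$. Hence $r\le|D|$. Choose a separated family with $r$ maximal.

Consider the $r$ functions
$$t\mapsto T^n(a_i+\beta^{-n}t)=w(\beta^na_i+t),\qquad 0\le t<\beta^n\varepsilon .$$
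At no time are two of their values related by $\sim$, and for large $n$ their differences lie in $D$. Translate them together so that a zero of the first function nearest to the midpoint moves to 0. Their values at 0 then lie in $D$, and their tile lengths lie in $E$. So on each bounded interval there are only finitely many possibilities for the $r$-tuple.

A diagonal subsequence is therefore eventually constant on each bounded interval. Its limit $x_1,\dots,x_r\in\Omega$ satisfies (a). At the zeros of $x_1$, the vector $(x_i(t))_i$ lies in the finite set $D^r$, so it takes the same value at two of them. Translate these to $0$ and $\tau>0$. This gives (b), and $\tau\in\mathbb Z[\beta]$ because τ is a sum of tile lengths.

For (c), put $y=y_{\pi(k)}$ and let $i\ne k$. Then $y(t)\not\sim x_i(t)$ for all $t\in I$. Otherwise $y(t)\sim x_i(t)$ throughout a subinterval, and that subinterval contains a time with $x_i(t)\sim y_{\pi(i)}(t)$, contrary to (a).

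If $x_k\equiv y$ failed on $I$, we would also have $y(t)\not\sim x_k(t)$ throughout an open subinterval. The values of $x_1,\dots,x_r,y$ at a point of it would form a separated family of size $r+1$. ∎

Fix this family. Our goal is to show that $x_1\equiv y_1$ on a half-line.

## 4. Continuation to the left

Say that $a,b\in(0,1]$ are *linked*, written $a\asymp b$, if there are paths $X,Y$ with
$$X(0^-)=a,\qquad Y(0^-)=b,\qquad X\equiv Y\text{ on }(-\infty,0).$$
This relation is reflexive and symmetric. A *chain* is a nonempty finite sequence in which consecutive entries are linked.

Suppose $a\asymp b$. Restricting, substituting and translating $X$ and $Y$ gives, respectively:

- **(L1)** $a+t\equiv b+t$ on $(-\min(a,b),0)$.
- **(L2)** $T_-a\asymp T_-b$.
- **(L3)** If $0<s<\min(a,b)$, then $a-s\asymp b-s$. If $s=b<a$, then $a-s\asymp e$ for some $e\in E$.

In this section we assume
$$z_0\asymp z_q\quad\text{for some }q\ge1.\tag{H}$$
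This is automatic when $m=0$, because then $z_0=z_p$.

**Lemma 2.** *Assume (H). If $e,e'\in E$ and $e^-\equiv e'^-$, then there is a chain from $e$ to $e'$ with all entries in $E$.*

*Proof.* By (L2), $z_k\asymp z_{k+q}$ for all $k$. So $e$ and $e'$ are joined by chains in $E$ to the periodic points $f=T_-^{mq}e$ and $f'=T_-^{mq}e'$. Since $f^-\equiv f'^-$, (S) gives $A_f\equiv A_{f'}$ on $(-\infty,0)$. Thus $f\asymp f'$. ∎

**Proposition 3.** *Assume (H). Then $x_i\equiv y_i$ on $(-\infty,0)$ for every $i$.*

*Proof.* By *chains at time $t$* we mean $r$ chains, the $i$-th running from $x_i(t^-)$ to $y_i(t^-)$. By Lemma 1(b), there are one-entry chains at a small time $t_0>0$.

Suppose we have chains at time $t$. Let $s>0$ be the smallest of all their entries, and put $t'=t-s$. If $a$ is an entry of the $i$-th chain, then by (L1) the function $u\mapsto a+u-t$ is equivalent on $(t',t)$ to both $x_i$ and $y_i$. Hence
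$$x_i\equiv y_i\ \text{ on }(t',t)\quad\text{for all }i.\tag{3}$$
It also follows that **the value $s$ occurs in only one chain**, say the $k$-th. Otherwise two different $x_i$ would be equivalent on $(t',t)$, contrary to Lemma 1(a).

We now construct chains at time $t'$. For $i\ne k$, subtract $s$ from every entry and use (L3).

In the $k$-th chain, discard everything from the first occurrence of $s$ through the last, and subtract $s$ from the remaining entries. By (L3), appending some $e\in E$ to the initial part gives a chain from $x_k(t'^-)$ to $e$. (If that part is empty, then $x_k(t')=0$, and we take $e=x_k(t'^-)$.) In the same way, the final part gives a chain from some $e'\in E$ to $y_k(t'^-)$.

By (L1), the $r-1$ unbroken chains show that $x_i\equiv y_i$ on some $(t'-\varepsilon,t')$ for all $i\neq k$. By exchange, $x_k\equiv y_k$ there too. Applying (L1) along the two parts of the broken chain gives $e^-\equiv e'^-$. Lemma 2 now joins the two parts using entries of $E$. We have chains at time $t'$.

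Iterating gives times $t_0>t_1>\cdots$. By (3), it remains to show that $t_n\to-\infty$. At each step the smallest entry is discarded, the surviving entries decrease by the elapsed time, and all new entries are at least $c=\min E$.

Suppose that $t_n\to t_\infty>-\infty$, and choose $n$ with $t_n-t_\infty<c$. An entry created after stage $n$ can never be the smallest at a later step, since running it down to zero takes time at least $c$. So each later step discards one of the finitely many entries present at stage $n$. This is impossible. ∎

## 5. Finding one link when $m\ge1$

Throughout this section $m\ge1$. In particular, no word $\sigma(z_k)$ ends in $z_0$.

**Lemma 4.** *If $e\ne e'$ are periodic, then $B_e$ and $B_{e'}$ do not agree on any half-line $[b,\infty)$.*

*Proof.* Suppose they do. Put $X_n=\Psi^nB_e$ and $Y_n=\Psi^nB_{e'}$. Both sequences have period $p$, and over one period they run through the same $p$ paths.

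Let $b_n$ be least such that $X_n=Y_n$ on $[b_n,\infty)$. Then $b_n>0$, because $X_n(0)\ne Y_n(0)$. The point $b_n$ is a common zero, and the tiles ending there have different lengths $u_n=X_n(b_n^-)$ and $v_n=Y_n(b_n^-)$. When we apply Ψ there are two possibilities.

- If $T_-u_n\ne T_-v_n$, then $b_{n+1}=\beta b_n$ and $(u_{n+1},v_{n+1})=(T_-u_n,T_-v_n)$.
- If $T_-u_n=T_-v_n$, call $n$ a *drop*. The shorter of the words $\sigma(u_n),\sigma(v_n)$ is then a suffix of the longer, where it is preceded by $z_0$. In its own path it is preceded by the last letter of a σ-word, which is not $z_0$. So
$$b_{n+1}=\beta\bigl(b_n-\min(u_n,v_n)\bigr),$$
and the path that had the longer tile now has a tile $z_0$ ending at $b_{n+1}$.

Since $b_{n+p}=b_n<\beta^pb_n$, drops occur. For the same reason $X_{n+p}$ and $Y_{n+p}$ agree near $\beta^pb_n$, so $T_-^pu_n=T_-^pv_n$ for every $n$.

Just after a drop, the two lengths are $z_0$ and some $z_k$ with $0<k<m+p$. Therefore $z_p=z_{p+k}$. This forces $m\le p$ and $p\mid k$, so $k=p$. Thus each drop is followed by the pairs
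$$\{z_0,z_p\},\ \{z_1,z_{p+1}\},\ \dots,\ \{z_{m-1},z_{m+p-1}\},$$
and the last of these is the next drop.

We claim that the same sequence, $X$ or $Y$, has the longer tile at every drop. Suppose that $n-1$ is a drop and, say, $u_n=z_0$. Then
$$b_{n+m}=\beta^mb_n-\beta\ell,\qquad \ell=\min(z_{m-1},z_{m+p-1})<1.$$
As $0<\beta\ell<\beta^m$, this point is interior to the block $\sigma^m(z_0)$ of $X_{n+m}$ that ends at $\beta^mb_n$. So $u_{n+m}$ is a non-final letter of $\sigma^m(z_0)$. By the form of σ, every such letter is a $z_j$ with $j<m\le p$. Hence $u_{n+m}\ne z_p$, and so $u_{n+m}=z_0$. Induction and periodicity prove the claim.

We may thus assume $u_n>v_n$ at every drop. Then, for every $n$, the path $X_n$ has no zero in $[b_{n+1}/\beta,\,b_n)$. (This interval is empty unless $n$ is a drop.) So a zero $t\in(0,b_n)$ of $X_n$ would give a zero $\beta t\in(0,b_{n+1})$ of $X_{n+1}$. Iterating would give $\beta^jt<b_{n+j}$ for all $j$, which is impossible.

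The first positive zero of $X_n$ is therefore $b_n$. The first positive zero of $Y_n$ is at most $b_n$. At a drop it is strictly smaller, since $Y_n$ vanishes at $b_n-v_n=b_{n+1}/\beta>0$. Summing over one period gives a contradiction, because the $X_n$ and the $Y_n$ are the same $p$ paths. ∎

Say that two paths *split* at $s$ if they have the same left limit at $s$ but different values there. Those values are then $0$ and the common left limit, which lies in $E\setminus\{1\}$. If two paths agree at some time and differ later, they split at the first such later time.

**Proposition 5.** *Either $x_1=y_1$ on $[0,\infty)$, or (H) holds.*

*Proof.* Assume that the first alternative fails. We first show that
$$z^+\equiv0^+\quad\text{for some }z\in E\setminus\{1\}.\tag{4}$$
Let $s>0$ be the first positive time at which $x_i(s)\ne y_i(s)$ for some $i$. Each such pair splits at $s$. By Lemma 1(a), at most one $x_i$ and at most one $y_j$ vanish at $s$. So one or two pairs split, and the other pairs agree near $s$.

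If one pair splits, exchange on a short interval $(s,s+\varepsilon)$ gives (4).

If two pairs split, label them $i,j$ so that
$$x_i(s)=y_j(s)=0,\qquad y_i(s)=x_i(s^-)=a,\qquad x_j(s)=x_j(s^-)=a',$$
where $a,a'\in E\setminus\{1\}$. Exchange with the transposition $(i\ j)$ gives $a^+\equiv a'^+$. The periodic points $e=T^ma$ and $e'=T^ma'$ are distinct, since otherwise $x_i(t)\sim x_j(t)$ just before $s$.

Since $e^+\equiv e'^+$, (S) shows that $B_e$ and $B_{e'}$ are equivalent on $(0,\infty)$ and agree at some positive time. By Lemma 4 they split at a later time. Their equivalence just after that time gives (4).

Applying powers of $T$ to (4) gives $e^+\equiv0^+$ for every periodic $e$. The paths $A_e$ and $B_e$ agree on $(-\infty,0)$ and differ at $0$. By (S), they are equivalent on $\mathbb R$ and agree at some positive time.

Among all periodic $e$ and all $b>0$ with $A_e(b)=B_e(b)$, choose a pair with $b$ least. Then $b$ is a common zero with different left limits, and these limits are linked. Write $e=Tf$ with $f$ periodic. By minimality, $A_f$ and $B_f$ do not both vanish at $b/\beta$. By (2), one of the two left limits at $b$ is therefore $z_0$. The other is some $z_q$ with $q\ge1$, which proves (H). ∎

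## 6. Proof of the theorem

By Propositions 3 and 5, in every case $x_1\equiv x_1(\cdot+\tau)$ on a half-line. By (F1), every bounded piece of every $x\in\Omega$ occurs in that half-line of $x_1$. Hence
$$x\equiv x(\cdot+\tau)\ \text{ on }\mathbb R\qquad\text{for all }x\in\Omega.\tag{5}$$

Put $d(s)=\mu\{x:x(s)\ne x(0)\}$. By invariance of μ, the function $d$ is even and subadditive. We claim that
$$\sum_{n\ge0}d(\beta^n\tau)<\infty.\tag{6}$$

For $x\in\Omega$, let $X_n=\Psi^nx$ and $Y_n=\Psi^n(x(\cdot+\tau))=X_n(\cdot+\beta^n\tau)$. The difference $x(t+\tau)-x(t)$ is τ minus a sum of boundedly many elements of $E$. So by (1), all values of $X_n-Y_n$ lie in one finite set, independent of $x$ and $n$.

Cut $\mathbb R$ into *cells* at the zeros of $X_n$ and $Y_n$. On each cell both paths have slope 1, one of them starts at $0$, and one of them ends at a value in $E$. So, up to translation, only finitely many pairs of functions occur on cells.

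By (5), each such pair is equivalent. Hence there are $N\ge1$ and $\kappa\in(0,1)$, independent of $x$ and $n$, such that $T^N\circ X_n=T^N\circ Y_n$ on at least a fraction κ of every cell.

The set $S_n=\{t:X_n(t)\ne Y_n(t)\}$ is a union of cells, each of length at most 1. Its subset $\beta^{-N}S_{n+N}$ misses at least a fraction κ of each of them. So $S_n$ has upper density at most $(1-\kappa)^{\lfloor n/N\rfloor}$ in $[0,\infty)$.

The measure $\Psi_*\mu$ is translation invariant, so it equals μ. Therefore $d(\beta^n\tau)=\mu\{x:t\in S_n\}$ for every $t$. Average over $t\in[0,L]$ and let $L\to\infty$. Fubini's theorem and Fatou's lemma give $d(\beta^n\tau)\le(1-\kappa)^{\lfloor n/N\rfloor}$, proving (6).

Given $\varepsilon>0$, choose $M$ with $\beta\sum_{n\ge M}d(\beta^n\tau)<\varepsilon$. The greedy algorithm writes any real $s$ as $s'+s''$, where
$$s'=\pm\sum_{n\ge M}k_n\beta^n\tau,\qquad |s''|\le\beta^M\tau,$$
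the sum is finite, and the $k_n$ are integers in $[0,\beta)$. Then $d(s')<\varepsilon$.

Let $U_s$ be the translation operators on $L^2(\mu)$. Let $f(x)=\varphi(x(t_1),\dots,x(t_k))$, where φ is Borel and $|\varphi|\le1$. Then
$$\|U_sf-U_{s''}f\|_2^2=\|U_{s'}f-f\|_2^2\le4k\,d(s')<4k\varepsilon .$$
The set $\{U_{s''}f:|s''|\le\beta^M\tau\}$ is compact, and ε is arbitrary. So the orbit of $f$ is totally bounded.

The Borel maps $x\mapsto x(t)$, for $t\in\mathbb Q$, separate the points of Ω. So these functions $f$ span a dense subspace of $L^2(\mu)$. By (F2), the eigenfunctions span $L^2(\mu)$, and by (F1) they can be chosen continuous. ∎

## 7. Weak finiteness

The strong form of property (W) obtained in [4] follows from (5) without any spectral theory. Let $\mathrm{Fin}(\beta)$ be the set of $t\ge0$ with finite greedy β-expansion.

**Corollary.** *For every $z\ge0$ in $\mathbb Z[1/\beta]$, the set $\{t\in\mathrm{Fin}(\beta):t+z\in\mathrm{Fin}(\beta)\}$ is dense in $[0,\infty)$.*

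*Proof.* Let $G$ be the group of all $g\in\mathbb R$ such that $x\equiv x(\cdot+g)$ on $\mathbb R$ for every $x\in\Omega$. By (F1), $g\in G$ if and only if $w\equiv w(\cdot+g)$ wherever both are defined. Since $\Psi w=w$, we have $\beta G=G$. Since $\tau\in G$, it follows that $G$ is dense.

As $w(0)=w(1)=0$, we have $w=w(\cdot+1)$ on some $(0,\varepsilon)$. For $g\in G$ this gives
$$w\equiv w(\cdot-g)=w(\cdot-g+1)\equiv w(\cdot+1)\quad\text{on }(g,g+\varepsilon)\cap(0,\infty).$$
These intervals cover $(0,\infty)$, so $1\in G$. Hence $\mathbb Z[1/\beta]\subset G$.

Thus $w(t)\sim w(t+z)$ on a dense open set of $t>0$. Intersect it with the dense set $\mathrm{Fin}(\beta)=\{t:w(t)\sim0\}$. ∎
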